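\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\Bt}{\widetilde{\mathcal{B}}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The Stieltjes moment problem for arbitrary weight sequences]{The Stieltjes moment problem in Gelfand-Shilov spaces for arbitrary weight sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary weight sequence, we determine the solid hull and the solid core of the range of the Stieltjes moment mapping on Gelfand-Shilov spaces of Beurling and Roumieu type. Taking the hull as target, we characterize surjectivity and the existence of a continuous linear right inverse without assuming derivation closedness or any substitute for it. In the same generality, we solve the Borel-Ritt problem with uniform bounds on every sector, including the one of critical opening.
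\end{abstract}

\maketitle

\section{Introduction}
By classical theorems of Boas \cite{Boas} and P\'olya \cite{Polya}, every complex sequence is the moment sequence of a complex measure on the half-line. Dur\'an \cite{Duran} proved that this measure may be given by a Schwartz function. In a Gelfand-Shilov space, the prescribed decay limits the growth of the moments, and one asks which sequences still occur \cite{L-S,D-J-S,D,MC}. The known answers require the defining weight sequence to grow in a controlled way. This article removes that requirement.

We first fix some notation. A \emph{weight sequence} is a positive sequence $M=(M_p)_{p\in\N}$ with $M_0=1$ whose quotients $m_p=M_p/M_{p-1}$ are non-decreasing and tend to infinity. Its associated function is $\omega(x)=\sup_{p}\log(x^p/M_p)$. The space $\Sb_{(M)}(0,\infty)$, respectively $\Sb_{\{M\}}(0,\infty)$, consists of the $\varphi\in C^\infty(\R)$ supported in $[0,\infty)$ such that
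$$
\sup_{x>0}|\varphi^{(k)}(x)|e^{\omega(hx)}<\infty,\qquad k\in\N,
$$
for all $h>0$, respectively for some $h>0$. These spaces depend only on $\omega$, so the log-convexity built into our definition is no restriction. For a non-negative sequence $L$, the space $\Lambda_{(L)}$, respectively $\Lambda_{\{L\}}$, consists of the $a\in\C^\N$ such that for all, respectively some, $h>0$ there is $C$ with $|a_p|\le Ch^{-p}L_p$ for all $p$. All spaces carry their natural Fr\'echet or inductive limit topologies. Square brackets stand for either the Beurling case $(\,\cdot\,)$ or the Roumieu case $\{\,\cdot\,\}$. The \emph{Stieltjes moment mapping} is
$$
\MM(\varphi)=(\mu_p(\varphi))_{p\in\N},\qquad \mu_p(\varphi)=\int_0^\infty x^p\varphi(x)\dd x .
$$
The following conditions will appear, where $r>0$:
\begin{itemize}
\item[$(\operatorname{dc})$] $m_p\le C^{p}$ for some $C$ and all $p\geq1$.
\item[$(\gamma_r)$] $\displaystyle\sup_{p\ge1}\frac{m_p^{1/r}}{p}\sum_{q\ge p}m_q^{-1/r}<\infty$.
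\item[$(\beta_2)$] $\displaystyle\forall\varepsilon>0\ \exists k\ge2:\ \limsup_{p\to\infty}\Big(\frac{M_{kp}}{M_p}\Big)^{\frac1{p(k-1)}}\frac1{m_{kp}}\le\varepsilon$.
\end{itemize}
Our starting point is a theorem of Debrouwere.

\begin{theorem}\label{old}\cite[Thm.\ 1.2]{D}
Let $M$ be a weight sequence satisfying $(\operatorname{dc})$. Then $\MM:\Sb_{[M]}(0,\infty)\to\Lambda_{[M]}$ is surjective if and only if $(\gamma_2)$ holds. A continuous linear right inverse exists in the Beurling case if and only if $(\gamma_2)$ holds, and in the Roumieu case if and only if $(\gamma_2)$ and $(\beta_2)$ hold.
\end{theorem}

Without $(\operatorname{dc})$ the moments need not belong to $\Lambda_{[M]}$. The idea of enlarging the target is due to Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl; see the thesis \cite{MC}. They obtained surjectivity results with the shifted sequence $(M_{p+1})_p$ in the target, under the weaker condition of \emph{shifted moments}
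\begin{itemize}
\item[$(\operatorname{sm})$] $\log(m_{p+1}/m_p)\le C^{p}$ for some $C$ and all $p\geq1$.
\end{itemize}
They also treated certain sequences of fast and regular growth for which $(\operatorname{sm})$ fails.

To deal with all weight sequences, we introduce
$$
M^\sharp_p=\int_0^\infty x^pe^{-\omega(x)}\dd x,\qquad M^\flat_p=\int_0^{\rho_p}x^pe^{-\omega(x)}\dd x,
$$
where
$$
\rho_p=\Big(\frac1{p+1}\sum_{q>p+1}m_q^{-1/2}\Big)^{-2},
$$
and $\rho_p=0$ if the series diverges. Up to a factor $C^{p+1}$, the number $M^\sharp_p$ equals $M_{p+1}(1+\log(m_{p+2}/m_{p+1}))$; see Lemma \ref{integrals}. Hence $\Lambda_{[M^\sharp]}=\Lambda_{[M]}$ precisely when $(\operatorname{dc})$ holds, and $\Lambda_{[M^\sharp]}=\Lambda_{[(M_{p+1})_p]}$ precisely when $(\operatorname{sm})$ holds. Our first result therefore contains Theorem \ref{old}.

\begin{theorem}\label{A}
Let $M$ be any weight sequence. The mapping $\MM:\Sb_{[M]}(0,\infty)\to\Lambda_{[M^\sharp]}$ is well-defined and continuous. Moreover:
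\begin{itemize}
\item[$(a)$] In both cases, it is surjective if and only if $(\gamma_2)$ holds.
\item[$(b)$] In the Beurling case, it has a continuous linear right inverse if and only if $(\gamma_2)$ holds.
\item[$(c)$] In the Roumieu case, it has a continuous linear right inverse if and only if $(\gamma_2)$ and $(\beta_2)$ hold.
\end{itemize}
\end{theorem}

The second result shows that this target is forced. It also gives the best possible solvability statement when $(\gamma_2)$ fails. The \emph{solid hull} of a sequence space $Y$ consists of the sequences $a$ with $|a_p|\le|b_p|$ for some $b\in Y$ and all $p$. Its \emph{solid core} consists of the $a$ with $(\theta_pa_p)_p\in Y$ for all $\theta\in\ell^\infty$. The space is \emph{solid} if the two agree.

\begin{theorem}\label{B}
Let $M$ be any weight sequence. The space $\MM(\Sb_{[M]}(0,\infty))$ has solid hull $\Lambda_{[M^\sharp]}$ and solid core $\Lambda_{[M^\flat]}$. It is solid if and only if $(\gamma_2)$ holds. In particular, for every positive sequence $N$,
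$$
\Lambda_{[N]}\subseteq\MM(\Sb_{[M]}(0,\infty))\iff \exists C\ \forall p:\ N_p\le C^{p+1}M^\flat_p .
$$
\end{theorem}

Thus, without $(\gamma_2)$, the range cannot be described by the size of its elements. Theorem \ref{B} parallels results on the mixed Borel problem for ultradifferentiable functions \cite{S-V2,N-R-S}. The solid hull and core of the range of the Borel mapping were considered in \cite{E-S}.

Our last result, Theorem \ref{C}, concerns the Borel-Ritt problem on a sector of opening $\pi r$. For every weight sequence, the Borel mapping on functions with a uniform asymptotic expansion of class $[M]$ is surjective if and only if $(\gamma_r)$ holds. This condition means $r<\gamma(M)$, where $\gamma(M)$ is the index of Thilliez \cite{Thilliez,Index}. We also treat classes defined by bounds on the derivatives, and we characterize the existence of right inverses.

This completes a line of work that includes \cite{S-V,Thilliez,JSS1,D,JSS2,D2,MC}. In the Roumieu case and under $(\operatorname{dc})$, it was shown in \cite{JSS2} that $r<\gamma(M)$ is sufficient and $r\le\gamma(M)$ is necessary. Sufficiency was later extended to $(\operatorname{sm})$ \cite{MC}. Surjectivity was expected to fail for $r=\gamma(M)$, see the introduction of \cite{D2}, but to our knowledge this was known only in special cases.

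The proof of Theorem \ref{old} in \cite{D} passes through the Fourier transform to Petzsche's solution of the Borel problem \cite{Petzsche}, a route that relies on $(\operatorname{dc})$. We work with the moments directly. As in \cite{Petzsche,S-V}, we sum solutions whose data are unit vectors. In the spirit of Carleson \cite{Carleson}, these solutions come from a dual inequality for polynomials. The main point is a pair of matching estimates that hold for every weight sequence.

The article is organized as follows. Section \ref{s2} contains preliminaries. In Section \ref{s3} we reduce the moment problem to measurable functions. The two estimates are proved in Section \ref{s4}, and Theorems \ref{A} and \ref{B} in Section \ref{s5}. Section \ref{s6} treats the Borel-Ritt problem.

\section{Preliminaries}\label{s2}
\subsection{Notation}
We write $\N=\{0,1,\dots\}$, and $e_p$ is the $p$-th unit vector of $\C^\N$. For non-negative sequences, $N\preceq L$ means that $N_p\le C^{p+1}L_p$ for some $C$ and all $p$. We write $N\approx L$ if $N\preceq L\preceq N$. If $N$ is positive, then
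\begin{equation}\label{incl}
\Lambda_{[N]}\subseteq\Lambda_{[L]}\iff N\preceq L.
\end{equation}
For the direct implication in the Roumieu case, test on $N$ itself. In the Beurling case, the inclusion forces $L$ to be positive. If $(N_p/L_p)^{1/p}\to\infty$ along a subsequence, test on the sequence equal to $\sqrt{N_pL_p}$ there and to $0$ elsewhere.

We use Grothendieck's factorization theorem \cite[Thm.\ 24.33]{M-V} in two forms. First, a continuous linear mapping from a Banach space into an $(LB)$-space maps continuously into one of its steps. The second form follows by applying the theorem to the spaces $E_k/\ker T_k$.

\begin{lemma}\label{groth}
Let $F$ be a Fr\'echet space and let $E_k$, $k\geq1$, be Banach spaces. Let $T:F\to\C^\N$ and $T_k:E_k\to\C^\N$ be continuous and linear, with $T(F)\subseteq\bigcup_kT_k(E_k)$. Then there are $k$ and a continuous seminorm $\nu$ on $F$ such that every $x\in F$ admits $y\in E_k$ with $T_ky=Tx$ and $\|y\|\le\nu(x)$.
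\end{lemma}

\subsection{Weight sequences}
From now on $M$ is a fixed weight sequence. With $m_0=0$, we have
\begin{equation}\label{omega}
\omega(x)=\sum_{q\ge1}\log^+\frac{x}{m_q},\qquad e^{-\omega(x)}\le \frac{M_q}{x^{q}}\ \text{ with equality if } m_q\le x\le m_{q+1}.
\end{equation}
For $0<h<1$, the function
\begin{equation}\label{Delta}
\Delta_h(x):=\omega(x)-\omega(hx)=\sum_{q\ge1}\min\Big\{\log\frac1h,\ \log^+\frac x{m_q}\Big\}
\end{equation}
is non-decreasing. The next lemma is essentially known \cite{Petzsche,Thilliez,Index}.

\begin{lemma}\label{gamma}
For $r>0$ the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $M$ satisfies $(\gamma_r)$.
\item[$(ii)$] $\sup_{n\geq1}\sum_{j\ge0}(2^{jr}m_n/m_{2^jn})^\alpha<\infty$ for some $\alpha>0$.
\item[$(iii)$] There are $s>r$ and $C$ such that $m_n/m_q\le C(n/q)^s$ for $1\le n\le q$.
\end{itemize}
\end{lemma}
\begin{proof}
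$(i)\Rightarrow(ii)$ Take $\alpha=1/r$ and use $2^{j-1}n\,m_{2^jn}^{-1/r}\le\sum_{2^{j-1}n<q\le2^jn}m_q^{-1/r}$.

$(ii)\Rightarrow(iii)$ Put $y_i=(2^{ir}/m_{2^i})^\alpha$ and $Y_i=\sum_{j\ge i}y_j$. There is $B>1$ with $Y_i\le By_i$ for all $i$. Hence $Y_{i+1}\le(1-1/B)Y_i$, and $y_j\le B(1-1/B)^{j-i}y_i$ for $j\ge i$. This is $(iii)$ for powers of $2$. The general case follows by monotonicity.

$(iii)\Rightarrow(i)$ Sum over $q$.
\end{proof}

Suppose that $(\gamma_r)$ holds. Take $s$ as in $(iii)$ and fix $0<\varepsilon<s-r$. Then there is $B$ such that, for all $n\geq1$, the numbers $\sigma_{n,q}:=m_q(n/q)^\varepsilon$, $q>n$, satisfy
\begin{equation}\label{sigma}
\sum_{q>n}\Big(\frac{m_{n+1}}{\sigma_{n,q}}\Big)^{1/r}\le Bn .
\end{equation}
Moreover, for $h\geq1$ and $k(h):=\lceil h^{1/\varepsilon}\rceil$,
\begin{equation}\label{sigma2}
\sigma_{n,q}\le m_q\quad(q>n),\qquad \sigma_{n,q}\le m_q/h\quad(q>k(h)n).
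\end{equation}

\begin{lemma}\label{beta}
$M$ satisfies $(\beta_2)$ if and only if for every $b>0$ there is $h\in(0,1)$ such that $\Delta_h(m_n)\ge bn$ for all large $n$.
\end{lemma}
\begin{proof}
Put $\Sigma(k,p)=\sum_{p<q\le kp}\log(m_{kp}/m_q)$. Since $k/2\le k-1\le k$, condition $(\beta_2)$ says that for every $b>0$ there is $k\ge2$ with $\Sigma(k,p)\ge bkp$ for all large $p$.

Assume this, let $h=e^{-bk}$ and let $p$ be large. If $m_{kp}/m_p\ge1/h$, the terms $q\le p$ in \eqref{Delta} give $\Delta_h(m_{kp})\ge bkp$. Otherwise $\Delta_h(m_{kp})\ge\Sigma(k,p)\geq bkp$. By monotonicity, $\Delta_h(m_n)\ge bn/2$ for large $n$.

Conversely, suppose that $\Delta_h(m_n)\ge2bn$ for large $n$. Choose $k\geq2$ with $bk\ge\log(1/h)$ and use $\Delta_h(m_{kp})\le p\log(1/h)+\Sigma(k,p)$.
\end{proof}

\subsection{The sequences $M^\sharp$ and $M^\flat$}
\emph{From here until the end of Section \ref{s5}, $n$ always stands for $p+1$.} We set
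$$
I_p(R)=\int_0^Rx^pe^{-\omega(x)}\dd x,\qquad \tau_k=\sum_{q>k}m_q^{-1/2},\qquad \delta_n=\log\frac{m_{n+1}}{m_n}.
$$
Thus $\rho_p=(n/\tau_n)^2$ and $M^\flat_p=I_p(\rho_p)$.

\begin{lemma}\label{integrals}\hfill
\begin{itemize}
\item[$(a)$] $R^ne^{-\omega(R)}\le nI_p(R)$, and $I_p(\lambda R)\le\lambda^nI_p(R)$ for $\lambda\ge1$.
\item[$(b)$] $M_n(1/n+\delta_n)\le I_p(m_{n+1})\le M^\sharp_p\le M_n(2+\delta_n)$. In particular, $M^\sharp_p\le2nI_p(m_{n+1})$.
\item[$(c)$] $M^\sharp\preceq M^\flat$ if and only if $(\gamma_2)$ holds.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ This holds because $\omega$ is non-decreasing.

$(b)$ We use \eqref{omega} with $q=p,n,n+1$. The integral of $x^pe^{-\omega(x)}$ over $(0,m_n)$ is at most $M_n$, and by $(a)$ it is at least $M_n/n$. The integral over $(m_n,m_{n+1})$ equals $M_n\delta_n$. The integral over $(m_{n+1},\infty)$ is at most $M_n$.

$(c)$ Under $(\gamma_2)$ there is $\lambda\geq1$ with $m_{n+1}\le\lambda\rho_p$ for all $p$. Hence $M_p^\sharp\le2n\lambda^nM_p^\flat$.

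Conversely, let $M_p^\sharp\le C^nM_p^\flat$ for all $p$. Then $\tau_0<\infty$. For $n=2k$ we have
$$
M^\flat_p\le \frac{M_k\rho_p^k}{k},\qquad M^\sharp_p\ge \frac{M_{2k}}{2k}\ge \frac{M_km_{k+1}^k}{2k}.
$$
So $m_{k+1}\le2C^2\rho_p$, which gives $\tau_{2k}\le3Ck\,m_{k+1}^{-1/2}$. Since $\tau_k\le\tau_{2k}+k\,m_{k+1}^{-1/2}$, condition $(\gamma_2)$ follows.
\end{proof}

\section{Gelfand-Shilov spaces and measurable functions}\label{s3}
For $h>0$, let $X_h$ be the Banach space of measurable functions $g$ on $(0,\infty)$ with
$$
\|g\|_h=\operatorname*{ess\,sup}_{x>0}|g(x)|e^{\omega(hx)}<\infty .
$$
Set $X_{(M)}=\varprojlim_{h\to\infty}X_h$ and $X_{\{M\}}=\varinjlim_{h\to0^+}X_h$. The spaces $X^1_{[M]}$ are built in the same way from the functions that vanish on $(0,1)$. Clearly,
\begin{equation}\label{trivial}
|\mu_p(g)|\le h^{-n}M_p^\sharp\|g\|_h .
\end{equation}

Let $A$ be a weight sequence with $\sum_k A_{k-1}/A_k<\infty$. The space $\Sb^{[A]}_{[M]}(0,\infty)$ consists of the $\varphi\in C^\infty(\R)$ supported in $[0,\infty)$ for which
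$$
\sup_{k\in\N}\frac{h^k\|\varphi^{(k)}\|_h}{A_k}<\infty
$$
for all, respectively some, $h>0$. We call a locally convex space $E$ \emph{admissible of type $[M]$} if, for some such $A$,
$$
\Sb^{[A]}_{[M]}(0,\infty)\subseteq E\subseteq X_{[M]}
$$
with continuous inclusions. This covers $\Sb_{[M]}(0,\infty)$ and all the other spaces in \cite[Thms.\ 6.1 and 7.2]{D}.

\begin{lemma}\label{smooth}
Let $E$ be admissible of type $[M]$. There are a continuous linear mapping $\mathcal K:X^1_{[M]}\to E$ and numbers $c_p\in[2^{-p},1]$ such that $\mu_p(\mathcal Kg)=c_p\mu_p(g)$ for all $g$ and $p$.
\end{lemma}
\begin{proof}
By the Denjoy-Carleman theorem \cite[Thm.\ 4.2]{Komatsu}, there is a smooth $\psi\ge0$ supported in $[1/2,1]$ with $\int\psi=1$ and $\sup_kh^k\|\psi^{(k)}\|_\infty/A_k<\infty$ for all $h>0$. Put
$$
\mathcal Kg(x)=\int_1^\infty g(y)\psi(x/y)\frac{{\rm d}y}{y}.
$$
This function is smooth and vanishes for $x\le1/2$. Only $x\le y\le2x$ contributes, and $y\geq1$. Hence $\|(\mathcal Kg)^{(k)}\|_h\le\|\psi^{(k)}\|_\infty\|g\|_h$. Fubini's theorem gives the identity for the moments, with $c_p=\mu_p(\psi)$.
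\end{proof}

Multiplication by $(c_p)_p$ is an automorphism of every space $\Lambda_{[L]}$. It therefore suffices to construct solutions and right inverses in $X^1_{[M]}$, and to prove necessity in $X_{[M]}$.

\begin{lemma}\label{sum}
Let $L$ be a positive sequence. Suppose that functions $g_{p,h}\in X^1_{(M)}$ are given for all $p\in\N$ and $h>0$, with
$$
\|g_{p,h}\|_h\le C_h(Ch)^p/L_p ,
$$
where $C$ is independent of $p$ and $h$, and $C_h$ is independent of $p$. Then for every $a\in\Lambda_{[L]}$ there are $h_p>0$ such that $\sum_pa_pg_{p,h_p}$ converges in $X^1_{[M]}$.
\end{lemma}
\begin{proof}
In the Roumieu case, take all $h_p$ equal to one sufficiently small number. In the Beurling case, choose $p_1<p_2<\cdots$ with $\sum_{p\ge p_k}|a_p|C_k(Ck)^p/L_p\le2^{-k}$. Put $h_p=k$ for $p_k\le p<p_{k+1}$, and $h_p=1$ for $p<p_1$. For each $h$, every term has finite norm $\|\cdot\|_h$, and $\|\cdot\|_h\le\|\cdot\|_{h_p}$ for large $p$. So the series converges absolutely in every $X_h$.
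\end{proof}

\section{Two estimates for a single moment}\label{s4}
We now determine how small a function with moment sequence $e_p$ can be. Let $\sigma=(\sigma_q)_{q\ge1}$ be a positive sequence, not necessarily monotone, with $\sum_q\sigma_q^{-1/2}<\infty$. Put
$$
\omega_\sigma(x)=\sum_{q\geq1}\log^+\frac x{\sigma_q},\qquad F_\sigma(\zeta)=\prod_{q\geq1}\Big(1+\sqrt{\zeta/\sigma_q}\Big)^2,\quad|\arg\zeta|\le\pi .
$$
For $x,y\ge0$ we have $F_\sigma(x+y)\le F_\sigma(x)F_\sigma(y)$ and
\begin{equation}\label{Fbound}
F_\sigma(x)\le4^k\exp\Big(2\sqrt x\sum_{q>k}\sigma_q^{-1/2}\Big)\prod_{q\le k}\max\{1,x/\sigma_q\},\qquad k\in\N .
\end{equation}

\begin{proposition}\label{exist}
For every $p\in\N$ there is a measurable function $g$, vanishing on $(0,1)$, such that $\MM(g)=e_p$ and
$$
|g|\le D\,e^{-\omega_\sigma},\qquad D=2^{n}F_\sigma(2)^2\Big(\int_0^\infty\frac{x^p}{F_\sigma(x)}\dd x\Big)^{-1}.
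$$
\end{proposition}
\begin{proof}
Let $P(z)=\sum_qb_qz^q$ be a polynomial and put $\|P\|=\int_1^\infty|P|e^{-\omega_\sigma}\dd x$. By the Hahn-Banach theorem in $L^1((1,\infty),e^{-\omega_\sigma}{\rm d}x)$, it suffices to prove that $|b_p|\le D\|P\|$.

Set $G(\zeta)=P(1-\zeta)/F_\sigma(\zeta)$. Since $\operatorname{Re}\sqrt\zeta\ge0$,
$$
\prod_q(1+|\zeta|/\sigma_q)\le|F_\sigma(\zeta)|\le F_\sigma(|\zeta|).
$$
Thus $G$ is holomorphic for $|\arg\zeta|<\pi$, continuous up to both edges, bounded, and decays faster than any power. Moreover,
$$
e^{\omega_\sigma(1+t)}\le\prod_q(1+1/\sigma_q)(1+t/\sigma_q)\le F_\sigma(2)|F_\sigma(te^{\pm i\pi})|,\qquad t>0 .
$$
This proves the inequality
\begin{equation}\label{rays}
\int_0^\infty|G(te^{i\theta})|\dd t\le F_\sigma(2)\|P\|
\end{equation}
for $\theta=\pm\pi$.

It extends to all $|\theta|\le\pi$ by the classical convexity argument for mean values \cite{H-I-P}. Namely, put $f(s)=e^sG(e^s)$ and let $u$ be measurable with $|u|\le1$. The function $s\mapsto\int_\R f(t+s)u(t)\dd t$ is bounded and continuous on the strip $|\operatorname{Im}s|\le\pi$ and holomorphic inside. On the boundary its modulus is at most $F_\sigma(2)\|P\|$, so the same holds at $s=i\theta$. Taking the supremum over $u$ gives \eqref{rays}.

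For $t\ge2$, the circle $|z-1|=t$ encloses the origin, and $|z|\ge t/2$ on it. Cauchy's formula yields
$$
|b_p|\frac{t^p}{F_\sigma(t)}\le\frac{2^n}{2\pi}\int_{-\pi}^\pi|G(te^{i\theta})|\dd\theta .
$$
We integrate over $t\ge2$ and apply \eqref{rays}. The proof is completed by
$$
\int_2^\infty\frac{t^p}{F_\sigma(t)}\dd t\ge\int_0^\infty\frac{x^p}{F_\sigma(x+2)}\dd x\ge\frac1{F_\sigma(2)}\int_0^\infty\frac{x^p}{F_\sigma(x)}\dd x.\qedhere
$$
\end{proof}

The estimate in the opposite direction improves \eqref{trivial} when all other moments vanish.

\begin{proposition}\label{upper}
There is an absolute constant $C_0$ with the following property. If $g\in X_h$ and $\MM(g)=c\,e_p$, then $|c|\le C_0^nh^{-n}M_p^\flat\|g\|_h$.
\end{proposition}
\begin{proof}
After a dilation and a normalization, we may assume that $h=1$ and $\|g\|_1\le1$. If $\tau_n\le14n\,m_{n+1}^{-1/2}$, then $m_{n+1}\le196\rho_p$. In this case Lemma \ref{integrals} gives $|c|\le M_p^\sharp\le2n\,196^nM_p^\flat$.

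So let $14n\,m_{n+1}^{-1/2}<\tau_n\le\infty$. Then $\rho_p<m_{n+1}$ and $\tau_{8n}\ge\tau_n/2$. Fix $R\in(\rho_p,m_{n+1})$ and put
$$
T=\frac{n}{44\sqrt R}<\frac{\tau_{8n}}{22},\qquad W(x)=\prod_{q>4n}\max\{1,x/m_q\}.
$$

STEP I: \emph{A polynomial substitute for $e^{iTu}$.} Let $d_j=2^{j+1}n$ and $R_j=m_{4d_j}$ for $j\in\N$. Then $\tau_{8n}\le\sum_j4d_jR_j^{-1/2}$. As $8e<22$, we can write $T$ as a finite sum $\sum_jt_j$ with $0\le t_j\le d_j/(2e\sqrt{R_j})$. Define
$$
Q(u)=\prod_j\sum_{k<d_j}\frac{(it_ju)^k}{k!}.
$$
Then $Q(u)=e^{iTu}+O(u^{2n})$ at the origin. The coefficients of $Q$ are dominated in modulus by those of $e^{Tu}$. For real $u$, Taylor's formula bounds the modulus of the $j$-th factor by
$$
1+\frac{|t_ju|^{d_j}}{d_j!}\le(1+2^{-d_j})\max\{1,u^2/R_j\}^{d_j/2}.
$$
We have $\prod_j(1+2^{-d_j})\le2$, and $m_q\le R_j$ for the $2d_j$ indices $q\in(2d_j,4d_j]$. These intervals are disjoint and lie beyond $4n$. Hence
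$$
|Q(u)|^4\le16W(u^2),\qquad u\in\R.
$$

STEP II: \emph{A test polynomial.} Define the polynomial $U$ by
$$
U(u^2)=\frac{Q(u)-Q(-u)}{2iTu}.
$$
If $T|u|\le1$, then $|U(u^2)|\le\sinh(T|u|)/(T|u|)\le2$. Together with Step I, this gives
\begin{equation}\label{Ubound}
|U(x)|^4\le16W(x)\min\{1,(T^2x)^{-2}\}\le88^4W(x)\min\{1,(R/x)^2\},\qquad x>0 .
\end{equation}
For $k\le p$, the coefficient of $x^k$ in $U(x)^4$ is that of $u^{2k}$ in $(\sin(Tu)/(Tu))^4$. Its modulus is the corresponding coefficient of $(\sinh(Tu)/(Tu))^4$, and so it is at least
\begin{equation}\label{Ucoef}
\frac{T^{2k}}{(2k+1)!}\ge\Big(\frac T{2n}\Big)^{2k}=(88^2R)^{-k}.
\end{equation}

STEP III: \emph{Conclusion.} Let $l$ be the number of indices $q\in\{1,\dots,p\}$ with $m_q\le R$. Put
$$
v(x)=x^lW(x)e^{-\omega(x)}=x^l\prod_{q\le4n}\min\{1,m_q/x\}.
$$
This function is non-increasing on $[R,\infty)$ and equals $x^le^{-\omega(x)}$ on $(0,R]$. The integral of $g$ against $x^lU(x)^4$ is $c$ times the coefficient of $x^{p-l}$ in $U^4$. By \eqref{Ubound} and \eqref{Ucoef},
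$$
|c|\le88^{2p+4}R^{p-l}\Big(\int_0^Rv(x)\dd x+Rv(R)\Big).
$$
Now $R^{p-l+1}v(R)=R^ne^{-\omega(R)}\le nI_p(R)$. If $l=p$, the integral equals $I_p(R)$. If $l<p$, then $m_l\le R<m_{l+1}$, so $v\le M_l=v(R)$ on $(0,R]$ and the integral is at most $Rv(R)$. In both cases $|c|\le2n\,88^{2p+4}I_p(R)$. Finally, let $R$ decrease to $\rho_p$.
\end{proof}

\section{The Stieltjes moment problem}\label{s5}
We prove our main results in the following more general form.

\begin{theorem}\label{main}
Theorems \ref{A} and \ref{B} hold with $\Sb_{[M]}(0,\infty)$ replaced by any admissible space $E$ of type $[M]$.
\end{theorem}

The mapping $\MM:E\to\Lambda_{[M^\sharp]}$ is well-defined and continuous by \eqref{trivial}. The other assertions follow from the three propositions below. Indeed, by Proposition \ref{hullcore}, the space $\MM(E)$ is solid if and only if it equals $\Lambda_{[M^\sharp]}$, and this holds if and only if $\Lambda_{[M^\sharp]}\subseteq\Lambda_{[M^\flat]}$. By \eqref{incl} and Lemma \ref{integrals}$(c)$, the last inclusion is equivalent to $(\gamma_2)$. A space $\Lambda_{[N]}$ lies in $\MM(E)$ exactly when it lies in the solid core, so \eqref{incl} also gives the last assertion of Theorem \ref{B}. Right inverses are dealt with in Propositions \ref{inverse} and \ref{necbeta}.

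\begin{proposition}\label{hullcore}
The solid hull of $\MM(E)$ is $\Lambda_{[M^\sharp]}$ and its solid core is $\Lambda_{[M^\flat]}$.
\end{proposition}
\begin{proof}
STEP I: \emph{The hull.} It is contained in $\Lambda_{[M^\sharp]}$ by \eqref{trivial}. For the converse, note that
$$
\int_0^1x^pe^{-\omega(hx)}\dd x\le1\le e^{\omega(2h)}\int_1^2x^pe^{-\omega(hx)}\dd x .
$$
Hence there is a finite $R=R(p,h)$ with
$$
\int_1^Rx^pe^{-\omega(hx)}\dd x\ge\frac{h^{-n}M_p^\sharp}{2(1+e^{\omega(2h)})}.
$$
Let $g_{p,h}$ be the positive multiple of $1_{[1,R]}(x)e^{-\omega(hx)}$ whose $p$-th moment is $1$. These functions satisfy the hypothesis of Lemma \ref{sum} with $L=M^\sharp$. Given $a\in\Lambda_{[M^\sharp]}$, we obtain $g=\sum_p2^p|a_p|g_{p,h_p}\in X^1_{[M]}$. All terms are non-negative, so $\mu_p(\mathcal Kg)\ge|a_p|$ for every $p$.

STEP II: \emph{The core contains $\Lambda_{[M^\flat]}$.} We may assume that $\tau_0<\infty$, since otherwise $M^\flat=0$. Fix $p$ and $h$. Choose $\eta_q\ge1$ tending to infinity, with $\eta_q=1$ for $q\le n$ and $\sum_{q>n}(\eta_q/m_q)^{1/2}\le2\tau_n$. Let $g_{p,h}$ be given by Proposition \ref{exist} for $\sigma_q=m_q/(h\eta_q)$.

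We have $\omega_\sigma(x)\ge\omega(hx)$. As $\eta_q\to\infty$, the function $\omega(h'x)-\omega_\sigma(x)$ is bounded above for each $h'>0$. Thus $g_{p,h}\in X^1_{(M)}$. By \eqref{Fbound} with $k=0$ and $k=n$,
$$
F_\sigma(2)\le\exp(4\sqrt{2h}\,\tau_0),\qquad F_\sigma(x)\le(4e^4)^ne^{\omega(hx)}\quad\text{for }0\le x\le\rho_p/h .
$$
It follows that
$$
\|g_{p,h}\|_h\le\exp(8\sqrt{2h}\,\tau_0)\,(8e^4h)^n/M_p^\flat .
$$
Since $\MM(g_{p,h})=e_p$, Lemmas \ref{sum} and \ref{smooth} give $\Lambda_{[M^\flat]}\subseteq\MM(E)$. As $\Lambda_{[M^\flat]}$ is solid, it lies in the core.

STEP III: \emph{The core is contained in $\Lambda_{[M^\flat]}$.} Let $a$ belong to the core. We apply Lemma \ref{groth} to $T:\ell^\infty\to\C^\N$, $\theta\mapsto(\theta_pa_p)_p$, and to $T_k=\MM$. In the Roumieu case we take $E_k=X_{1/k}$. In the Beurling case we take $E_k=X_h$ for an arbitrary fixed $h$. For some, respectively every, $h>0$, we obtain a bounded sequence $(g_p)_p$ in $X_h$ with $\MM(g_p)=a_pe_p$. Proposition \ref{upper} shows that $a\in\Lambda_{[M^\flat]}$.
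\end{proof}

\begin{proposition}\label{inverse}
Suppose that $(\gamma_2)$ holds, and in the Roumieu case also $(\beta_2)$. Then $\MM:E\to\Lambda_{[M^\sharp]}$ has a continuous linear right inverse.
\end{proposition}
\begin{proof}
In this proof $C$ denotes constants that depend only on $M$. Fix $p$. Put $\sigma_q=m_n$ for $q\le n$ and $\sigma_q=\sigma_{n,q}$ for $q>n$, as in \eqref{sigma} with $r=2$. Then $\sum_q\sigma_q^{-1/2}\le(1+B)n\,m_1^{-1/2}$. By \eqref{Fbound},
$$
F_\sigma(2)\le C^n,\qquad F_\sigma(x)\le C^n\max\{1,x/m_n\}^n\quad\text{for }0\le x\le m_{n+1}.
$$
Since $m_n^n=M_ne^{\omega(m_n)}$, Lemma \ref{integrals}$(b)$ gives
$$
\int_0^\infty\frac{x^p}{F_\sigma(x)}\dd x\ge C^{-n}m_n^n\Big(\frac1n+\delta_n\Big)\ge\frac{C^{-n}}{2n}e^{\omega(m_n)}M_p^\sharp .
$$
Proposition \ref{exist} provides $g_p$, vanishing on $(0,1)$, with $\MM(g_p)=e_p$ and $|g_p|\le C^ne^{-\Omega}/M_p^\sharp$. Here, writing $x^*=\max\{x,m_n\}$,
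$$
\Omega(x):=\omega(m_n)+\omega_\sigma(x)=\sum_{q\le n}\log^+\frac{x^*}{m_q}+\sum_{q>n}\log^+\frac x{\sigma_{n,q}} .
$$
By \eqref{sigma2}, we have $\Omega(x)\ge\omega(hx)-k(h)n\log h$ for $h\ge1$. For $h<1$ we have $\Omega(x)\ge\omega(x^*)\ge\omega(hx)+\Delta_h(m_n)$. Therefore
\begin{equation}\label{basis}
M_p^\sharp\,\|g_p\|_h\le
\begin{cases}
C^nh^{k(h)n},&h\ge1,\\
C^ne^{-\Delta_h(m_n)},&0<h<1 .
\end{cases}
\end{equation}
The first bound shows that $a\mapsto\sum_pa_pg_p$ is continuous from $\Lambda_{(M^\sharp)}$ to $X^1_{(M)}$. Under $(\beta_2)$, the second bound and Lemma \ref{beta} show that for every $H>0$ there is $h$ with $\sum_pH^pM_p^\sharp\|g_p\|_h<\infty$. So the same formula defines a continuous mapping from $\Lambda_{\{M^\sharp\}}$ to $X^1_{\{M\}}$. We conclude by Lemma \ref{smooth}.
\end{proof}

\begin{proposition}\label{necbeta}
If $\MM:X_{\{M\}}\to\Lambda_{\{M^\sharp\}}$ has a continuous linear right inverse, then $(\beta_2)$ holds.
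\end{proposition}
\begin{proof}
Let $g_p$ be the image of $e_p$ under the right inverse. By the factorization theorem, for each $H\ge1$ there are $h=h_H\in(0,1)$ and $C_H\ge1$ with
$$
\|g_p\|_h\le C_HH^{-n}/M_p^\sharp,\qquad p\in\N .
$$
Put $y=m_{2n}$ and $K=2C_1/h_1^2$. We use \eqref{omega} with $q=2n$, together with $M_{2n}\le M_ny^n$ and $M_n\le nM_p^\sharp$. This gives
$$
\int_{Ky}^\infty x^p|g_p(x)|\dd x\le\frac{C_1M_{2n}}{nM_p^\sharp\,h_1^{2n}(Ky)^n}\le\frac{C_1}{(Kh_1^2)^n}\le\frac12 .
$$
Since $\mu_p(g_p)=1$, we obtain for every $H\geq1$ and $h=h_H$ that
$$
\frac12\le\int_0^{Ky}x^p|g_p(x)|\dd x\le\frac{C_HK^n}{H^nM_p^\sharp}\int_0^yx^pe^{-\omega(hx)}\dd x\le C_H\Big(\frac KH\Big)^ne^{\Delta_h(y)} .
$$
Thus $\Delta_h(m_{2n})\ge n\log(H/K)-\log(2C_H)$, where $K$ does not depend on $H$. As $\Delta_h$ is non-decreasing, Lemma \ref{beta} yields $(\beta_2)$.
\end{proof}

\begin{example}
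$(i)$ Let $m_p=\exp(\exp(p^2))$. Then $(\gamma_2)$ and $(\beta_2)$ hold, but $(\operatorname{sm})$ fails. The range of $\MM$ is $\Lambda_{[L]}$ with $L_p=e^{p^2}M_{p+1}$, and a continuous linear right inverse exists in both cases.

$(ii)$ Let $m_p=p^2\log^\alpha(e+p)$ with $\alpha>2$, so that $(\gamma_2)$ fails. Here $\rho_p$ is comparable to $n^2\log^{\alpha-2}(e+p)$, and $\omega(\rho_p)=O(n)$. Hence
$$
M^\sharp\approx\big(p!^2\log^{\alpha p}(e+p)\big)_p,\qquad M^\flat\approx\big(p!^2\log^{(\alpha-2)p}(e+p)\big)_p .
$$

$(iii)$ Without $(\operatorname{dc})$, condition $(\gamma_2)$ is not necessary for $\Lambda_{[M]}\subseteq\MM(E)$. Let $a_0=0$ and $a_k=k!$ for $k\geq1$, and put $m_q=\exp(a_k^2)$ for $a_{k-1}<q\le a_k$. Then $(\gamma_2)$ fails, because $a_k/a_{k-1}\to\infty$. For large $k$ and $a_{k-1}<n\le a_k$ we have $\tau_n\le2a_km_n^{-1/2}$, and so $\rho_p\ge m_n/(2a_k)^2$. By Lemma \ref{integrals}$(a)$,
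$$
M_p^\flat\ge(2a_k)^{-2n}M_pm_n/n\ge M_p
$$
for all large $p$.
\end{example}

\section{The Borel-Ritt problem on sectors}\label{s6}
For $r>0$, let $S_r=\{z:|\arg z|<\pi r/2\}$, viewed on the Riemann surface of the logarithm. Let $L$ be a positive sequence and $h>0$. The Banach space $\At_{L,h}(S_r)$ consists of the holomorphic functions $f$ on $S_r$ for which there is a (unique) sequence $\Bt f=(a_p)_p$ with
$$
\|f\|_{L,h}=\sup_{q\in\N}\sup_{z\in S_r}\frac{h^q}{L_q|z|^q}\Big|f(z)-\sum_{p<q}a_pz^p\Big|<\infty .
$$
The Banach space $\mathcal A^{L,h}(S_r)$ consists of the holomorphic $f$ with $\sup_{p,z}h^p|f^{(p)}(z)|/L_p<\infty$. For such $f$ we put $\mathcal Bf=(f^{(p)}(0))_p$, the values being limits at the vertex. Projective and inductive limits over $h$ define $\At_{[L]}(S_r)$ and $\mathcal A^{[L]}(S_r)$.

By the formulas of Taylor and Cauchy, inclusion and restriction give continuous mappings
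\begin{equation}\label{compare}
\At_{[L]}(S_{r'})\to\mathcal A^{[(p!L_p)_p]}(S_r)\to\At_{[L]}(S_r),\qquad r<r',
\end{equation}
and $\mathcal Bf=(p!a_p)_p$; see \cite[Sect.\ 2.3]{JSS2}.

\begin{theorem}\label{C}
Let $M$ be any weight sequence and let $r>0$. Consider either
$$
\Bt:\At_{[M]}(S_r)\to\Lambda_{[M]}\ \text{ and } t=r,\qquad\text{or}\qquad\mathcal B:\mathcal A^{[M]}(S_r)\to\Lambda_{[M]}\ \text{ and } t=r+1 .
$$
\begin{itemize}
\item[$(a)$] In both the Beurling and the Roumieu case, the mapping is surjective if and only if $(\gamma_t)$ holds.
\item[$(b)$] In the Beurling case, it has a continuous linear right inverse if and only if $(\gamma_t)$ holds.
\item[$(c)$] In the Roumieu case, it has a continuous linear right inverse if and only if $(\gamma_t)$ and $(\beta_2)$ hold.
\end{itemize}
\end{theorem}

For $\mathcal B$ and $r=1$, this is \cite[Thm.\ 7.4]{D} without $(\operatorname{dc})$. The proof rests on two propositions.

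\begin{proposition}\label{BRnec}
Let $\kappa\in\{0,1\}$ and $L_p=M_p/p!^\kappa$. If $\Lambda_{(L)}\subseteq\Bt(\At_{\{L\}}(S_r))$, then $M$ satisfies $(\gamma_{r+\kappa})$.
\end{proposition}
\begin{proof}
By Lemma \ref{groth}, there is $C\ge1$ such that for each $n\ge1$ some $f_n$ satisfies $\Bt f_n=e_n$ and $\|f_n\|_{L,1/C}\le C^n/L_n$. On $S_r$, the function $g(w)=1-w^nf_n(1/w)$ then satisfies
\begin{equation}\label{flat}
C^{n+q}\frac{L_q}{L_n}|w|^{n-q}\ge
\begin{cases}
|g(w)-1|,&q\le n,\\
|g(w)|,&q>n .
\end{cases}
\end{equation}
Write $l_q=m_q/q^\kappa$ and take $n=2k$. We draw three consequences from \eqref{flat}.

First, take $q=k$. Since $L_{2k}/L_k\ge(l_k/2)^k$, we get $|g(w_0)|\ge1/2$ at $w_0=l_k/(4C^3)$.

Second, take $q=n$. This gives $\log|g|\le C'k$ on $S_r$, with $C'=\log(2C^4)$.

Third, let $q\ge2n$. Then $n+q\le3(q-n)$. Also $L_q/L_n\le(el_q)^{q-n}$, because $q!/n!\ge(q/e)^{q-n}$. Hence $\log|g(w)|\le-q/2$ whenever $|w|\ge e^2C^3l_q$.

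Put $t_j=e^2C^3l_{2^jk}$ for $j\ge2$. A sum of distinct powers of $2$ is at most twice its largest term. Thus, for every $J\geq2$,
$$
\log|g(w)|\le C'k-\frac14\sum_{j=2}^J2^jk\,1_{\{|w|\ge t_j\}} .
$$
The function $u\mapsto g(u^r)$ is bounded and holomorphic in the right half-plane. So the logarithm of its modulus is majorized by the Poisson integral of the boundary values of this logarithm. At $u=w_0^{1/r}$, the set $\{iy:|y|\ge t_j^{1/r}\}$ has harmonic measure
$$
\frac2\pi\arctan\big((w_0/t_j)^{1/r}\big)\ge\frac12\min\{1,(w_0/t_j)^{1/r}\}.
$$
Letting $J\to\infty$, we find
$$
\sum_{j\ge2}2^j\min\{1,(w_0/t_j)^{1/r}\}\le8(C'+\log2)=:C'' .
$$
If $2^j>C''$, the minimum must be its second entry. In that case the $j$-th term is a fixed multiple of
$$
2^j(l_k/l_{2^jk})^{1/r}=\big(2^{j(r+\kappa)}m_k/m_{2^jk}\big)^{1/r}.
$$
For each of the finitely many other $j\geq0$, this expression is at most $2^{j(r+\kappa)/r}$. Its sum over $j\geq0$ is therefore bounded uniformly in $k$, and Lemma \ref{gamma} gives $(\gamma_{r+\kappa})$.
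\end{proof}

\begin{proposition}\label{BRsuf}
Suppose that $(\gamma_r)$ holds. There are $C\geq1$ and functions $f_n\in\At_{(M)}(S_r)$, $n\ge1$, such that $\Bt f_n=e_n$ and
$$
M_n\|f_n\|_{M,h}\le
\begin{cases}
2C^nh^{k(h)n},&h\ge1,\\
2C^ne^{-\Delta_h(m_n)},&0<h<1 .
\end{cases}
$$
\end{proposition}
\begin{proof}
Let $d=\lceil r\rceil$ and $b_q=(m_n/\sigma_{n,q})^{1/r}$ for $q>n$. By \eqref{sigma}, $\sum_{q>n} b_q\le Bn$. The entire function
$$
\Pi(u)=(1+u)^{dn}\prod_{q>n}(1+b_qu)^d
$$
has non-negative Taylor coefficients, and $\Pi(1)\le C^n$ with $C=(2e^B)^d$. Let $\Pi_0$ be the sum of its Taylor terms of degree less than $dn$. Then $|\Pi_0(u)|\le C^n\max\{1,|u|\}^{dn}$ for all $u$, and $|\Pi(u)-\Pi_0(u)|\le C^n|u|^{dn}$ for $|u|\le1$. For $\operatorname{Re}u>0$,
$$
|\Pi(u)|\ge\max\{1,|u|\}^{dn}\prod_{q>n}\max\{1,b_q|u|\}^r .
$$
For $w\in S_r$, put $u=(w/m_n)^{1/r}$ and $\chi(w)=1-\Pi_0(u)/\Pi(u)$. The above bounds give
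$$
|\chi(w)|\le2C^n\min\{1,|w|/m_n\}^n,\qquad|1-\chi(w)|\le C^n\prod_{q>n}\min\{1,\sigma_{n,q}/|w|\}.
$$
Hence $f_n(z)=z^n\chi(1/z)$ satisfies
$$
|f_n(z)|\le2C^nm_n^{q-n}|z|^q\quad(q\le n),\qquad|f_n(z)-z^n|\le C^n|z|^q\prod_{n<j\le q}\sigma_{n,j}\quad(q>n).
$$
In particular $\Bt f_n=e_n$. Moreover, $M_n\|f_n\|_{M,h}/(2C^n)$ is at most the larger of
$$
\max_{q\le n}\frac{h^qm_n^{q-n}M_n}{M_q}\qquad\text{and}\qquad\sup_{q>n}h^q\prod_{n<j\le q}\frac{\sigma_{n,j}}{m_j}.
$$
For $h\ge1$, the first quantity is at most $h^n$, and the second is at most $h^{k(h)n}$ by \eqref{sigma2}. For $h<1$, the first is at most $e^{\omega(hm_n)-\omega(m_n)}=e^{-\Delta_h(m_n)}$. The second is at most $h^n$, and $h^n\le e^{-\Delta_h(m_n)}$ by \eqref{Delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In all cases surjectivity implies $(\gamma_t)$, by Proposition \ref{BRnec} and \eqref{compare}. We assume $(\gamma_t)$ from now on.

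STEP I: \emph{Sufficiency for $\Bt$.} Take $f_n$ from Proposition \ref{BRsuf} and put $f_0=1$. The bounds on $f_n$ have the same form as \eqref{basis}. As before, $a\mapsto\sum_na_nf_n$ is a continuous linear right inverse in the Beurling case, and under $(\beta_2)$ also in the Roumieu case.

To prove surjectivity in the Roumieu case without $(\beta_2)$, let $a\in\Lambda_{\{M\}}$. For small $\lambda>0$, the series $f=\sum_na_n\lambda^nf_n$ converges in $\At_{M,1}(S_r)$. The function $z\mapsto f(z/\lambda)$ has expansion $a$.

STEP II: \emph{Necessity of $(\beta_2)$ for $\Bt$.} Let $f_n$ now be the image of $e_n$ under a continuous linear right inverse in the Roumieu case. For each $H\geq1$ there are $h\in(0,1)$ and $C_H$ with $\|f_n\|_{M,h}\le C_HH^{-n}/M_n$ for all $n$. The case $H=1$ gives \eqref{flat} with $L=M$ and some $C\geq1$.

Put $y=m_{2n}$, $K=2C^3$ and $w=Ky$. Taking $q=2n$ in \eqref{flat}, we get $|w^nf_n(1/w)|\ge1/2$. Hence, for every $H$,
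$$
\frac12\le C_H\Big(\frac KH\Big)^n\frac{y^n}{M_n}\min_{q\le n}\frac{M_q}{(hy)^q}\le C_H\Big(\frac KH\Big)^ne^{\Delta_h(y)} .
$$
The last inequality holds because the logarithm of $(y^n/M_n)\min_{q\le n}M_q(hy)^{-q}$ is the sum of the first $n$ terms in \eqref{Delta}. As in Proposition \ref{necbeta}, condition $(\beta_2)$ follows.

STEP III: \emph{The mapping $\mathcal B$.} Take $s>r+1$ and $C$ as in Lemma \ref{gamma}$(iii)$. Put
$$
l_q=q^{s-1}\max_{1\le j\le q}\frac{m_j}{j^s},\qquad L_p=l_1\cdots l_p .
$$
Then $m_q/q\le l_q\le Cm_q/q$, and $l_n/l_q\le(n/q)^{s-1}$ for $n\le q$. So $L$ is a weight sequence with $(p!L_p)_p\approx M$, and it satisfies $(\gamma_{r'})$ for all $r'<s-1$.

Furthermore,
$$
\sum_{q\le n}\Big|\log\frac{m_n}{m_q}-\log\frac{l_n}{l_q}\Big|\le\sum_{q\le n}\log\frac{Cn}q\le n(1+\log C).
$$
By \eqref{Delta} and Lemma \ref{beta}, $L$ satisfies $(\beta_2)$ if and only if $M$ does. Fix $r'\in(r,s-1)$. In view of \eqref{compare}, the remaining assertions follow from Step I applied to $L$ on $S_{r'}$ and from Step II applied to $L$ on $S_r$.
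\end{proof}

\end{document}
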